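\documentclass[11pt,letterpaper]{amsart}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amssymb,mathtools}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\ulambda}{\underline{\lambda}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\ang}[1]{\langle#1\rangle}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}

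\begin{document}

\title[Divisibility and sharp transitivity]{Divisibility and sharp transitivity\\ in finite general linear groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A $t$-design in $\GL(n,q)$ is a subset that acts uniformly on the linearly independent $t$-tuples of $\FF_q^n$. Counting shows that it has at least about $q^{tn}$ elements. We prove that, for fixed $t\ge2$, this bound is too small by a factor exponential in $n$, because the characteristic $p$ imposes a further divisibility condition. For even $t$ we determine this condition up to a bounded power of $q$. There is a number $D=q^{3tn/2+O_t(1)}$ that divides the size of every $t$-design and, for large $n$, every multiple of $D$ between $q^{13tn}$ and $\abs{\GL(n,q)}-q^{13tn}$ is the size of a $t$-design. We also show that, for $n\ge p^2+p+2$ and $2\le k\le n-2$, every subset that is transitive on $k$-dimensional subspaces has size divisible by~$p$. Hence, in these dimensions, points and hyperplanes are the only nontrivial flags of subspaces on which a subset of $\GL(n,q)$ can be sharply transitive.
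\end{abstract}

\maketitle

\section{Introduction}

Let a finite group $G$ act transitively on a set $\Omega$. A nonempty subset $Y$ of $G$ is \emph{transitive} on $\Omega$ with \emph{index} $\lambda$ if each equation $ga=b$ with $a,b\in\Omega$ has exactly $\lambda$ solutions $g\in Y$. Then $\abs{Y}=\lambda\abs{\Omega}$, and $Y$ is \emph{sharply} transitive if $\lambda=1$.

Ernst and Schmidt~\cite{ES} developed the theory of such sets in $\GL(n,q)$. Throughout, $q=p^f$ for a prime $p$. A \emph{$t$-design} in $\GL(n,q)$ is a subset that is transitive on the linearly independent $t$-tuples of $\FF_q^n$. Its size is a multiple of
\begin{equation}
(q^n-1)(q^n-q)\cdots(q^n-q^{t-1}).   \label{eqn:trivial}
\end{equation}
This value is attained by a Singer cycle for $t=1$ and by the subgroup $A_7$ of $\GL(4,2)$ for $t=3$. For general $t$ one has the following result.

\begin{theorem}[{\cite[Theorem~6.5]{ES}}]
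For fixed $t$ and $q$, the smallest $t$-design in $\GL(n,q)$ has size $o(\abs{\GL(n,q)})$ as $n\to\infty$.
\end{theorem}

The designs constructed in~\cite{ES} have size exponential in $n^2$, whereas~\eqref{eqn:trivial} is about $q^{tn}$. This leaves two basic questions: which sizes occur, and when do sharply transitive sets exist? Our first result shows that the sizes are governed by a number that is much larger than~\eqref{eqn:trivial}.

\begin{theorem}
\label{thm:designs}
Let $t$ be a positive integer and put $r=\lfloor t/2\rfloor$. There are constants $C$ and $n_0$, depending only on $t$, such that the following holds for all $q$ and all $n\ge n_0$. There is a power $\pi$ of $p$ with
\[
q^{rn-r(r+1)/2}\le\pi\le q^{tn/2+C},
\]
such that $D=\pi\,(q^n-1)(q^{n-1}-1)\cdots(q^{n-t+1}-1)$ has the following properties.
\begin{enumerate}
\item The size of every $t$-design in $\GL(n,q)$ is a multiple of $D$.
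\item Every multiple $N$ of $D$ with $q^{13tn}\le N\le\abs{\GL(n,q)}-q^{13tn}$ is the size of a $t$-design in $\GL(n,q)$.
\end{enumerate}
\end{theorem}

For even $t$, the greatest common divisor of the sizes of all $t$-designs is therefore $q^{3tn/2+O_t(1)}$. For every fixed $t\ge2$, the least index of a $t$-design is exponential in $n$. This contrasts with the symmetric groups, infinitely many of which contain sharply $2$-transitive and sharply $3$-transitive subsets.

The other objects studied in~\cite{ES} are flags. For a partition $\tau$ of $n$, a \emph{$\tau$-flag} is a chain of subspaces from $\{0\}$ to $\FF_q^n$ whose successive quotients have dimensions $\tau_1,\tau_2,\dots$. Transitivity on flags does not depend on the order of these dimensions~\cite[Theorem~1.4]{ES}. The number of $\tau$-flags is coprime to $p$, and yet $p$ again obstructs sharp transitivity.

\begin{theorem}
\label{thm:flags}
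Let $\tau$ be a partition of $n$ different from $(n)$ and $(n-1,1)$, and let $Y\subseteq\GL(n,q)$ be transitive on $\tau$-flags.
\begin{enumerate}
\item If $n\ge p^2+p+2$, then $p$ divides $\abs{Y}$.
\item If $\tau$ has at least three parts and $n\ge q$, then $q^{\lfloor n/q\rfloor-1}$ divides $\abs{Y}$.
\end{enumerate}
\end{theorem}

Part (1) includes the $k$-dimensional subspaces for all $2\le k\le n-2$. Some condition on $n$ is needed, since $\Gamma\mathrm{L}(1,2^5)$ is sharply transitive on the $2$-dimensional subspaces of $\FF_2^5$.

Both kinds of objects are special cases of flags of \emph{type} $(\sigma,\tau)$, where $\sigma$ and $\tau$ are partitions with $\abs{\sigma}+\abs{\tau}=n$. Here the quotients have the parts of $\sigma$ and $\tau$ as their dimensions, and each quotient belonging to a part of $\sigma$ carries an ordered basis. Again the order of the parts is immaterial~\cite[Corollary~3.3]{ES}. Using linear programming, Ernst and Schmidt excluded sharply transitive sets for eleven types in $\GL(4,2)$ and $\GL(5,2)$. We obtain the following classification.

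\begin{theorem}
\label{thm:sharp}
Suppose that $n\ge p^2+p+2$ and $5\abs{\sigma}\le4n-3$. Then $\GL(n,q)$ has a subset that is sharply transitive on flags of type $(\sigma,\tau)$ if and only if $(\sigma,\tau)$ is one of
\[
(\varnothing,(n)),\qquad(\varnothing,(n-1,1)),\qquad((1),(n-1)).
\]
\end{theorem}

Arithmetic obstructions to sharp transitivity go back to O'Nan~\cite{ON}, who, extending work of Lorimer~\cite{Lor}, excluded sharply $2$-transitive subsets of projective linear groups of dimension at least~$3$. His method of contradicting subgroups was developed further by Grundh\"ofer and M\"uller~\cite{GM} and by M\"uller and Nagy~\cite{MN}. The lower bound on $\pi$ is a short application of O'Nan's idea, and the proof of Theorem~\ref{thm:flags}~(2) follows the double counting of~\cite{MN}. Representations in characteristic $p$ were recently used by Bamberg and Mattheus~\cite{BM} to settle the existence of sharply transitive subsets of $\SL(2,q)$. Theorem~\ref{thm:designs}~(2) relies on a general theorem of Kuperberg, Lovett, and Peled~\cite{KLP}, which has been applied to other $q$-analogs of designs in~\cite{FLV,Wei}. That theorem takes the number $D$ as an input. The main new arguments in this paper are those for the upper bound on $D$ and for Theorem~\ref{thm:flags}~(1).

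We do not determine the size of the smallest $t$-design and, for odd $t$, our bounds on $\pi$ differ by a factor of about $q^{n/2}$. Sharp transitivity also remains undecided for many types with $n<p^2+p+2$ or $5\abs{\sigma}>4n-3$.

Section~\ref{sec:background} fixes notation and defines $D$. Theorem~\ref{thm:flags} is proved in Section~\ref{sec:flags}. Section~\ref{sec:divisibility} contains the lower bound on $\pi$, the part of $D$ coprime to $p$, and the proof of Theorem~\ref{thm:sharp}. The upper bound on $\pi$ is the subject of Section~\ref{sec:rank}, and Section~\ref{sec:existence} completes the proof of Theorem~\ref{thm:designs}.

\section{Characters and designs}
\label{sec:background}

We write $V=\FF_q^n$, $G_m=\GL(m,q)$, and $G=G_n$. The mean of a function $F$ on $G$ is denoted by $\EE F$. We also put $[m]=(q^m-1)/(q-1)$ and $[m]!=[m][m-1]\cdots[1]$.

\subsection{The level of a character}

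We index the irreducible characters $\chi^{\ulambda}$ of $G_n$ as in~\cite[Section~2]{ES}. We only need the partition $\ulambda(1)$ attached to the polynomial $X-1$, which equals $(n)$ for the trivial character $1_n$. The \emph{level} of $\chi^{\ulambda}$ is $n-\ulambda(1)_1$ (this is the true level of~\cite{GLT}). Let $X_t(G_n)$ be the $\ZZ$-span of the irreducible characters of level at most~$t$.

Parabolic induction is denoted by a dot. For $\nu\in\Irr(G_j)$, Pieri's rule says that $\nu\cdot1_{n-j}$ is the sum of the characters obtained from $\nu$ by adding $n-j$ cells in distinct columns to the partition attached to $X-1$. Let $\theta$ be the permutation character of $G$ on $V$.

\begin{lemma}
\label{lem:level}
\begin{enumerate}
\item For $t\le n$, the irreducible constituents of $\theta^t$ are the irreducible characters of level at most $t$.
\item For $n\ge2t$, the characters $\nu\cdot1_{n-j}$ with $0\le j\le t$ and $\nu\in\Irr(G_j)$ form a $\ZZ$-basis of $X_t(G_n)$.
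\end{enumerate}
\end{lemma}

\begin{proof}
The orbits of $G$ on $V^t$ are copies of the sets of independent $j$-tuples for $0\le j\le t$, so (1) follows from~\cite[Proposition~3.8]{ES}. By Pieri's rule, the constituents of $\nu\cdot1_{n-j}$ have level at most $j$. For $n\ge2j$, exactly one has level $j$, namely the one obtained by inserting a new first row of length $n-j$. Every irreducible character of level $j$ arises in this way from exactly one $\nu$. This proves (2).
\end{proof}

\subsection{The divisibility constant}

Let $1\le t\le n$, and let $\Fc_t$ be the complex span of the indicator functions of the sets $\{g\in G:gx=y\}$ with $x,y\in V^t$. By Lemma~\ref{lem:level}, this is the sum of the spaces of matrix coefficients of the irreducible representations of level at most $t$. In particular $\Fc_t$ contains the constants and is invariant under left and right translations. A $t$-design is transitive on each orbit of $G$ on $V^t$. Hence a nonempty subset $Y$ of $G$ is a $t$-design if and only if
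\begin{equation}
\sum_{g\in Y}F(g)=\abs{Y}\,\EE F\quad\text{for all $F\in\Fc_t$}.   \label{eqn:design}
\end{equation}
We define $D$ to be the least positive integer such that $D\,\EE F\in\ZZ$ for all integer-valued $F\in\Fc_t$. By~\eqref{eqn:design}, it divides the size of every $t$-design.

We need a second description of $\Fc_t$. Fix a nontrivial additive character $\psi$ of $\FF_q$ and write $\ang{A,X}=\sum_{i,j}A_{ij}X_{ij}$. For $A=\sum_{i=1}^tu_ix_i^\top$ we have $\ang{A,g}=\sum_iu_i^\top gx_i$. Fourier inversion on $V^t$ therefore gives
\begin{equation}
\Fc_t=\operatorname{span}\{g\mapsto\psi(\ang{A,g}):A\in\FF_q^{n\times n},\ \rk A\le t\}.   \label{eqn:fourier}
\end{equation}

\section{Transitivity on flags}
\label{sec:flags}

By~\cite[Theorem~1.4]{ES}, a set that is transitive on $\tau$-flags is transitive on $\tau'$-flags whenever $\tau'$ dominates $\tau$. It is therefore enough to prove the two parts of Theorem~\ref{thm:flags} for $\tau=(n-2,2)$ and $\tau=(n-2,1,1)$, respectively. We refer to subspaces of dimension $1$ and $2$ as \emph{points} and \emph{lines}.

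\subsection{Lines}

Call a positive integer $m$ \emph{good} if
\[
\binom{m(p-1)}{k(p-1)}\not\equiv0\pmod p\quad\text{for some $k$ with $0<k<m$}.
\]

\begin{proposition}
\label{pro:lines}
If $n$ is a sum of two good numbers and $Y\subseteq G$ is transitive on lines, then $p$ divides $\abs{Y}$.
\end{proposition}

We first explain how this gives the first part of Theorem~\ref{thm:flags}.

\begin{proof}[Proof of Theorem~\ref{thm:flags}~(1)]
For $a\in\{1,\dots,p\}$ put $m_1=ap+1$ and $m_2=n-m_1$, so that $m_2>p$. The last digit of $m_1(p-1)$ in base $p$ is $p-1$. By Lucas's theorem, $m_1$ is good with $k=1$. Since
\[
m_2(p-1)\equiv(n-1)(p-1)+ap\pmod{p^2},
\]
we can choose $a$ such that the second last digit of $m_2(p-1)$ is $p-1$. Then $m_2$ is good with $k=p$, and Proposition~\ref{pro:lines} applies.
\end{proof}

\begin{remark}
For $p=2$, a number is good unless it is a power of $2$. Hence, for all even $q$, the conclusion of Theorem~\ref{thm:flags}~(1) holds for $n=6$ and for all $n\ge8$.
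\end{remark}

To prove Proposition~\ref{pro:lines}, we treat the Frobenius conjugates of the coordinates as separate variables, as is done in~\cite{BS}. A polynomial over $\FF_q$ in variables $z_{ij}$, where $1\le i\le m$ and $j\in\ZZ/f\ZZ$, \emph{represents} the function on $\FF_q^m$ obtained by substituting $z_{ij}=z_i^{p^j}$.

\begin{lemma}
\label{lem:top}
If a polynomial of degree at most $d$ represents the zero function, then its homogeneous part of degree $d$ lies in the ideal generated by the $p$-th powers of the variables.
\end{lemma}

\begin{proof}
Call a monomial reduced if all its exponents are less than $p$. The reduced monomials represent the functions $\prod_iz_i^{a_i}$ with $0\le a_i<q$, which are linearly independent. Replacing a factor $z_{ij}^p$ of a monomial by $z_{i,j+1}$ preserves the represented function and lowers the degree. Repeating this step must therefore turn our polynomial into zero. No step changes the coefficient of a reduced monomial of degree $d$, so all these coefficients vanish.
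\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:lines}]
Partition $\{1,\dots,n\}$ into sets $I_1$ and $I_2$ whose sizes $m_1$ and $m_2$ are good. Let $W_s$ be the space of vectors vanishing on $I_s$, so that $V=W_1\oplus W_2$. Call a line \emph{skew} if it intersects both $W_1$ and $W_2$ trivially. Exactly $q^{2(n-m_s)}{m_s\brack2}_q$ lines intersect $W_s$ trivially, and exactly $[m_1][m_2]$ lines contain a point of $W_1$ and a point of $W_2$. Hence the number of skew lines is
\begin{equation}
q^{2m_2}{m_1\brack2}_q+q^{2m_1}{m_2\brack2}_q+[m_1][m_2]-{n\brack2}_q\equiv0\pmod p.   \label{eqn:skew}
\end{equation}

For $g\in G$ and $1\le i\le n$, put
\[
N_i^g(z)=\prod_j\bigg(\sum_{k=1}^ng_{ik}^{p^j}z_{kj}\bigg)^{p-1}.
\]
This polynomial has degree $f(p-1)$ and represents $z\mapsto(gz)_i^{q-1}$. Hence $\prod_i(1-N_i^g(z))$ represents the indicator function of $\{0\}$, whatever $g$ is. Put $d=nf(p-1)$. Comparing $g$ with the identity matrix, we find from Lemma~\ref{lem:top} that
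\begin{equation}
\prod_{i=1}^nN_i^g(z)\equiv\prod_{i,j}z_{ij}^{p-1}\pmod{(z_{ij}^p)_{i,j}}.   \label{eqn:det}
\end{equation}

Now take two sets of variables $x_{ij}$ and $y_{ij}$. Let $(\alpha,\beta)$ range over fixed representatives of the $q+1$ points of $\FF_q^2$, and define
\[
b_s^g=\sum_{(\alpha,\beta)}\;\prod_{i\in I_s}\big(1-N_i^g(\alpha x+\beta y)\big),
\]
where $\alpha x+\beta y$ stands for the substitution $z_{ij}=\alpha^{p^j}x_{ij}+\beta^{p^j}y_{ij}$. The value of $b_s^g$ at $(x,y)\in V^2$ is the number, modulo $p$, of pairs $(\alpha,\beta)$ with $g(\alpha x+\beta y)\in W_s$. This number is $0$ if $gx$ and $gy$ are independent modulo $W_s$, and is $1$ or $q+1$ otherwise. Thus $(1-b_1^g)(1-b_2^g)$ takes the value $1$ if $gx$ and $gy$ span a skew line and the value $0$ otherwise. Since $Y$ is transitive on lines,~\eqref{eqn:skew} shows that
\[
H=\sum_{g\in Y}(1-b_1^g)(1-b_2^g)
\]
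represents the zero function on $V^2$. The degree of $H$ is at most $d$ and its part of degree $d$ is
\[
(-1)^n\sum_{g\in Y}\;\prod_{s=1}^2\;\sum_{(\alpha,\beta)}\;\prod_{i\in I_s}N_i^g(\alpha x+\beta y).
\]
By Lemma~\ref{lem:top}, this lies in the ideal generated by all $x_{ij}^p$ and $y_{ij}^p$.

Substitute $x_{ij}=X_jz_{ij}$ and $y_{ij}=z_{ij}$ with new variables $X_j$. This maps the ideal into $(z_{ij}^p)_{i,j}$ and maps $N_i^g(\alpha x+\beta y)$ to $N_i^g(z)\prod_j(\alpha^{p^j}X_j+\beta^{p^j})^{p-1}$. Using~\eqref{eqn:det} and taking the coefficient of $\prod_{i,j}z_{ij}^{p-1}$, we obtain
\[
\abs{Y}\,S_{m_1}S_{m_2}=0,\quad\text{where}\quad S_m=\sum_{(\alpha,\beta)}\prod_j(\alpha^{p^j}X_j+\beta^{p^j})^{m(p-1)}.
\]
For $0<k<m$, the coefficient of $\prod_jX_j^{k(p-1)}$ in $S_m$ is
\[
\binom{m(p-1)}{k(p-1)}^f\sum_{(\alpha,\beta)}\alpha^{k(q-1)}\beta^{(m-k)(q-1)}=(q-1)\binom{m(p-1)}{k(p-1)}^f.
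\]
Hence $S_{m_1}$ and $S_{m_2}$ are nonzero polynomials over $\FF_q$, and so $\abs{Y}=0$ in $\FF_q$.
\end{proof}

\subsection{Point-line flags}

\begin{proof}[Proof of Theorem~\ref{thm:flags}~(2)]
The set $Y$ is transitive, with index $\lambda$ say, on the pairs $(P,L)$ of a point and a line containing it. Put $m=\lfloor n/q\rfloor$, and let $T$ be a diagonal matrix in which each $c\in\FF_q$ occurs $n_c\ge m$ times on the diagonal. For a hyperplane $H$ and a vector $v\notin H$, define
\[
\mathcal B=\{(P,P+TP):TP\not\subseteq P\},\qquad\mathcal C_{v,H}=\{(P,P+\ang{v}):P\subseteq H\}.
\]
Their sizes $[n]-\sum_c[n_c]$ and $[n-1]$ are both congruent to $1$ modulo $p$.

A point $P$ of $H$ satisfies $P+TP=P+\ang{v}$ if and only if $(T-cI)x=v$ for some $x\in P$ and some $c\in\FF_q$, in which case $x$ and $c$ are unique. Therefore
\[
\abs{\mathcal B\cap\mathcal C_{v,H}}=\sum_{c\in\FF_q}\abs{\{x\in H:(T-cI)x=v\}}.
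\]
Each summand is $0$ or $\abs{H\cap\ker(T-cI)}$, and so is divisible by $q^{m-1}$. Since $g\,\mathcal C_{v,H}=\mathcal C_{gv,gH}$, it follows that $q^{m-1}$ divides
\[
\sum_{g\in Y}\abs{\mathcal B\cap g\,\mathcal C_{v,H}}=\lambda\,\abs{\mathcal B}\,\abs{\mathcal C_{v,H}}.
\]
Hence $q^{m-1}$ divides $\lambda$, which divides $\abs{Y}$.
\end{proof}

\section{Divisibility and sharply transitive sets}
\label{sec:divisibility}

We now turn to the number $D$ defined in Section~\ref{sec:background}.

\begin{proposition}
\label{pro:lower}
Let $1\le t\le n$ and $r=\lfloor t/2\rfloor$. Then $D=\pi\prod_{i=0}^{t-1}(q^{n-i}-1)$, where $\pi$ is a power of $p$ with $\pi\ge q^{rn-r(r+1)/2}$.
\end{proposition}

The $p$-part of~\eqref{eqn:trivial} is $q^{t(t-1)/2}$. Comparing exponents gives the following consequence, valid for all $q$.

\begin{corollary}
Let $t\ge2$. There is no $t$-design of index $1$ in $\GL(n,q)$ if $t$ is even and $4n\ge5t$, or if $t$ is odd and $4n\ge5t+3$.
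\end{corollary}

For $t=3$ the condition reads $n\ge5$, which cannot be relaxed because of $A_7\le\GL(4,2)$. We can also deduce the classification stated in the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
For the three listed types we can take a single matrix, a transversal of the scalar matrices in a Singer cycle, and a Singer cycle.

Conversely, let $Y$ be sharply transitive on flags of type $(\sigma,\tau)$. The $p$-part of $\abs{Y}$ is that of $\prod_i\abs{G_{\sigma_i}}$, namely $q^e$ with $e=\sum_i\binom{\sigma_i}{2}$. Suppose that $\sigma_1\ge2$ and put $r=\lfloor\sigma_1/2\rfloor$. Placing the part $\sigma_1$ first shows that $Y$ is a $\sigma_1$-design, so Proposition~\ref{pro:lower} gives
\[
rn-r(r+1)/2\le e\le\abs{\sigma}(\sigma_1-1)/2\le r\abs{\sigma}.
\]
Hence $n-\abs{\sigma}\le(r+1)/2\le(\abs{\sigma}+2)/4$, contrary to $5\abs{\sigma}\le4n-3$. Thus $\sigma_1\le1$ and $\abs{Y}$ is coprime to $p$. Forgetting the bases and applying Theorem~\ref{thm:flags}~(1), we find that the parts of $\sigma$ and $\tau$ together form $(n)$ or $(n-1,1)$. This leaves the three listed types.
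\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:lower}]
If the indicator function of a subgroup belongs to $\Fc_t$, then the index of this subgroup divides $D$. In particular~\eqref{eqn:trivial} divides $D$. Let $K\cong G_{n-r}$ consist of the elements of $G$ that agree with the identity in the first $r$ rows and in the first $r$ columns. The indicator function of $K$ is the average of $g\mapsto\psi(\ang{A,g-I})$ over all matrices $A$ supported on the union of these rows and columns. Such matrices have rank at most $2r$. By~\eqref{eqn:fourier}, the index of $K$ divides $D$, and the $p$-part of this index is $q^{rn-r(r+1)/2}$.

Put $R=\ZZ[1/p]$ and let $F\in\Fc_t$ be integer-valued. It remains to show that
\begin{equation}
(q-1)^t\frac{[n]!}{[n-t]!}\,\EE F\in R.   \label{eqn:coprime}
\end{equation}
Let $B=UT$ be the group of upper triangular matrices in $G$, where $U$ is unitriangular and $T$ is diagonal. For $w\in G$, define an $R$-valued function on $T$ by
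\[
F_w(d)=\frac{1}{\abs{U}^2}\sum_{u,u'\in U}F(udwu').
\]
We claim that $F_w$ is a sum of functions each depending on at most $t$ entries of $d$. By linearity it suffices to consider the indicator function of $gx=y$ in place of $F$, and to fix $u'$. By row reduction, the $U$-orbit of the $n\times t$ matrix $wu'x$ contains a matrix $x_0$ with at most $t$ nonzero rows. The number of $u\in U$ with $udwu'x=y$ depends only on the orbit $Udwu'x=Udx_0$, which proves the claim.

Let $\epsilon_i$ be the operator on functions on $T$ that sets the $i$-th entry of the argument to~$1$. Then $F_w$ is the sum, over all $S\subseteq\{1,\dots,n\}$, of the functions $\prod_{i\in S}(1-\epsilon_i)\prod_{i\notin S}\epsilon_i\,F_w$. Such a function is $R$-valued, depends only on the entries in $S$, and by the claim vanishes for $\abs{S}>t$. Hence the mean of $F_w$ lies in $(q-1)^{-t}R$. This mean equals $\bar F(w)$, where $\bar F\in\Fc_t$ is the average of $F$ under left and right translation by $B$.

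Thus $(q-1)^t\bar F$ belongs to the Hecke algebra $\Hc_R$ of $R$-valued functions that are constant on the double cosets of $B$, with convolution divided by $\abs{B}$ as the product. For a partition $\mu$ of $n$, let $d_\mu$ be the number of standard tableaux of shape $\mu$ and let $x_\mu$ be the indicator function of the standard parabolic subgroup with block sizes $\mu_1,\mu_2,\dots$. Murphy's theorem~\cite{Mur} (see also~\cite[Chapter~3]{Mat}) states that $\Hc_R$ has an $R$-basis consisting of $d_\mu^2$ elements of the form $hx_\mu h'$ for each $\mu$, where $h$ and $h'$ are indicator functions of double cosets.

By Young's rule, $x_\mu\in\Fc_t$ whenever $\mu_1\ge n-t$. Moreover $\Ind_B^G1=\sum_\mu d_\mu\chi^{X-1\mapsto\mu}$, so that $\Hc_\CC\cap\Fc_t$ has dimension $\sum_{\mu_1\ge n-t}d_\mu^2$. Therefore the basis elements with $\mu_1\ge n-t$ span $\Hc_\CC\cap\Fc_t$, and $(q-1)^t\bar F$ is an $R$-linear combination of them. The algebra homomorphism $h\mapsto\abs{B}^{-1}\sum_gh(g)$ maps indicator functions of double cosets to integers, maps $x_\mu$ to $\prod_i[\mu_i]!$, and maps $\bar F$ to $[n]!\,\EE F$. Since $[n-t]!$ divides $[\mu_1]!$ for $\mu_1\ge n-t$, this gives~\eqref{eqn:coprime}.
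\end{proof}

\section{Matrices of small rank}
\label{sec:rank}

This section shows that, for even $t$, the lower bound on $\pi$ is optimal up to a bounded power of $q$.

\begin{proposition}
\label{pro:upper}
For $n\ge2t$, the $p$-part of $D$ is at most $q^{tn/2+C}$, where $C$ depends only on $t$.
\end{proposition}

The proof has two steps. We first bound the denominator of the mean of an integer-valued function on certain affine spaces of matrices with about $n/2$ rows and columns. We then recover the mean over $G$ from such means.

\subsection{Isolating a matrix}

An \emph{interval} in $\FF_q^r$ is a set $[R,S]$ consisting of all subspaces between two subspaces $R\subseteq S$. The following lemma uses a factorisation in the style of Lindstr\"om~\cite{Lin}.

\begin{lemma}
\label{lem:intervals}
Let $J$ be the matrix, indexed by the intervals in $\FF_q^r$, with $J(\alpha,\beta)=1$ if $\alpha\cap\beta\ne\varnothing$ and $J(\alpha,\beta)=0$ otherwise. Then $J$ is invertible and $q^{r(r-1)/2}J^{-1}$ has integer entries.
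\end{lemma}

\begin{proof}
Let $\mu$ be the M\"obius function of the subspace lattice. The sum of $\mu(R,S)$ over all intervals $[R,S]$ contained in a given interval is $1$, and the intersection of two intervals is empty or an interval. Hence $J=Z^\top\Delta Z$, where $Z$ is the containment matrix of the intervals and $\Delta$ is diagonal with entries $\mu(R,S)$. The matrix $Z$ is unitriangular for a suitable ordering, and $\mu(R,S)=\pm q^{j(j-1)/2}$ with $j=\dim S/R\le r$.
\end{proof}

For a finite vector space over $\FF_q$, let $\Lc_e$ be the set of integer linear combinations of indicator functions of affine subspaces of codimension at most $e$. The class $\Lc_e$ is preserved under composition with affine maps, and $\Lc_e\Lc_{e'}\subseteq\Lc_{e+e'}$. We say that a function \emph{isolates} $A_0$ in a set $\Rc$ \emph{with weight} $w$ if it takes the value $w$ at $A_0$ and vanishes on $\Rc\setminus\{A_0\}$.

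By Delsarte's construction of maximum rank distance codes~\cite[Theorem~6.3]{Del}, the space of $a\times a'$ matrices with $a,a'\le m$ has a subspace of codimension at most $tm$ containing no nonzero matrix of rank at most $t$. Its indicator function isolates the zero matrix. We extend this to arbitrary matrices.

\begin{lemma}
\label{lem:isolate}
Let $a,a'\le m$ and let $\Rc$ be the set of $a\times a'$ matrices of rank at most $t$. Every $A_0\in\Rc$ is isolated in $\Rc$ with weight $q^{t^2(t+1)}$ by a function in $\Lc_{tm+t^2}$.
\end{lemma}

\begin{proof}
We show by downward induction on $r=\rk A_0$ that the weight $q^{t^2(t+1-r)}$ can be achieved. After changing bases, we may use the block forms
\[
A_0=\begin{bmatrix}I_r&0\\0&0\end{bmatrix},\qquad A=\begin{bmatrix}b&y\\x&z\end{bmatrix}.
\]
For an interval $[R,S]$ in $\FF_q^r$, the matrix $A$ induces a linear map
\[
R\oplus\FF_q^{a'-r}\to(\FF_q^r/S)\oplus\FF_q^{a-r},
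\]
whose rank is at most $\rk A$. Let $\phi_{R,S}\in\Lc_{tm+t^2}$ be the indicator function of the set of $A$ for which $b=I_r$ and this map lies in a subspace as provided by Delsarte. For $A\in\Rc$ the second condition says that the map is zero. Hence, on $\Rc$, the function $\phi_{R,S}$ is the indicator of
\[
b=I_r,\qquad z=0,\qquad R\subseteq\ker x,\qquad\im y\subseteq S.
\]

Let $A$ have rank at most $r$. Unless $b=I_r$ and $z=0$, all $\phi_{R,S}$ vanish at $A$. If $b=I_r$ and $z=0$, then $\rk A=r+\rk(xy)$ and so $\im y\subseteq\ker x$. In this case
\[
\phi_{R,S}(A)=J([R,S],[\im y,\ker x]),
\]
and $A=A_0$ if and only if $[\im y,\ker x]=[0,\FF_q^r]$. By Lemma~\ref{lem:intervals}, some integer combination $\phi$ of the $\phi_{R,S}$ isolates $A_0$ with weight $q^{t^2}$ among the matrices of rank at most $r$.

By induction, each $A\in\Rc$ of rank greater than $r$ is isolated in $\Rc$ with weight $w=q^{t^2(t-r)}$ by some $\phi_A\in\Lc_{tm+t^2}$. The function $w\phi-\sum_A\phi(A)\phi_A$, with the sum over these $A$, has the required properties.
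\end{proof}

We need a version in which a block of entries is missing. Let $2t\le a,a'\le m$, and let $M$ be the vector space of $a\times a'$ arrays
\[
A=\begin{bmatrix}\square&y\\x&z\end{bmatrix},
\]
where $\square$ is an empty block of size $2t\times2t$. Write $A[b]$ for the matrix obtained by filling in the block $b$. Let $\Rc'$ be the set of $A\in M$ such that $\rk A[b]\le t$ for some $b$.

\begin{lemma}
\label{lem:hole}
There is an integer $c$, depending only on $t$, such that every $A_0\in\Rc'$ is isolated in $\Rc'$ with weight $q^c$ by a function in $\Lc_{tm+17t^2}$.
\end{lemma}

\begin{proof}
Put
\[
\rho_1(A)=\rk\begin{bmatrix}x&z\end{bmatrix},\qquad\rho_2(A)=\rk\begin{bmatrix}y\\z\end{bmatrix},
\]
and $\rho=\rho_1+\rho_2$. On $\Rc'$ we have $\rho_1,\rho_2\le t$. Fix $A_0\in\Rc'$ and $b_0$ with $\rk A_0[b_0]\le t$. In each of the two displayed parts of $A_0$, choose a nonsingular square submatrix of largest possible order. Let $I$ and $I'$ be the sets of rows and of columns that meet one of these submatrices or the empty block. Then $\abs{I},\abs{I'}\le4t$. Let $\eta\in\Lc_{16t^2}$ be the indicator function of the arrays that agree with $A_0$ on $I\times I'$.

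Suppose that $\eta(A)=1$ and $\rho(A)\le\rho(A_0)$. The first condition gives $\rho_i(A)\ge\rho_i(A_0)$ for $i=1,2$, so equality holds in both cases. Hence every row of $A[b_0]$ outside $I$ is a combination of rows in $I$, and every column outside $I'$ is a combination of columns in $I'$. The rank of $A[b_0]$ is therefore that of its submatrix on $I\times I'$. This is also a submatrix of $A_0[b_0]$, so $\rk A[b_0]\le t$.

Let $\phi$ be the function given by Lemma~\ref{lem:isolate} for $A_0[b_0]$. We have shown that $A\mapsto\eta(A)\phi(A[b_0])$, which belongs to $\Lc_{tm+17t^2}$, isolates $A_0$ with weight $q^{t^2(t+1)}$ among the arrays with $\rho(A)\le\rho(A_0)$. Its values at the remaining elements of $\Rc'$ are integers. They can be cancelled by downward induction on $\rho(A_0)$, as at the end of the preceding proof. Since $\rho$ takes at most $2t+1$ values on $\Rc'$, we can take $c=t^2(t+1)(2t+1)$.
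\end{proof}

\begin{corollary}
\label{cor:mean}
Let $F(X)=\sum_{A\in\Rc'}\hat F(A)\psi(\ang{A,X})$ be an integer-valued function on~$M$. Then the mean of $F$ on $M$ lies in $q^{-tm-c'}\ZZ$, where $c'$ depends only on $t$.
\end{corollary}

\begin{proof}
Put $\hat F(A)=0$ for $A\notin\Rc'$. For a subspace $L$ of $M$ and $A_1\in M$, we have
\[
\abs{L^\perp}\sum_{A\in A_1+L}\hat F(A)=\sum_{X\in L^\perp}F(X)\psi(-\ang{A_1,X}).
\]
Hence $q^e\sum_A\phi(A)\hat F(A)$ is an algebraic integer for every $\phi\in\Lc_e$. If $\phi$ isolates $0$ as in Lemma~\ref{lem:hole}, then the sum equals $q^c\hat F(0)$. Since $\hat F(0)$ is the mean of $F$, which is rational, the result follows with $c'=c+17t^2$.
\end{proof}

\subsection{Recovering the mean}

Let $n\ge2t$, and put $k=\lceil n/2\rceil-t$ and $k'=\lfloor n/2\rfloor-t$. Let $P$ be the standard parabolic subgroup of $G$ with block sizes $k,2t,k'$. For $h\in G_{2t}$, let $U_h$ be the set of all matrices
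\[
\begin{bmatrix}I_k&*&*\\0&h&*\\0&0&I_{k'}\end{bmatrix}.
\]
For a class function $\chi$ of $G$, let $\chi^\flat(h)$ be the mean of $\chi$ on $U_h$. This is the value at $(I_k,h,I_{k'})$ of the parabolic restriction of $\chi$ to $G_k\times G_{2t}\times G_{k'}$.

\begin{lemma}
\label{lem:flat}
The map $\chi\mapsto\chi^\flat$ is an isomorphism of abelian groups from $X_t(G_n)$ to $X_t(G_{2t})$.
\end{lemma}

\begin{proof}
Let $j\le t$ and $\nu\in\Irr(G_j)$. By the Mackey formula for parabolic induction and restriction~\cite[\S~9]{Zel}, the parabolic restriction of $\nu\cdot1_{n-j}$ is
\[
\sum_{a+b+c=j}\;\sum(\nu_1\cdot1_{k-a})\otimes(\nu_2\cdot1_{2t-b})\otimes(\nu_3\cdot1_{k'-c}).
\]
Here $a\le k$ and $c\le k'$, and the inner sum is over the irreducible constituents $\nu_1\otimes\nu_2\otimes\nu_3$, counted with multiplicity, of the parabolic restriction of $\nu$ to $G_a\times G_b\times G_c$. Hence $(\nu\cdot1_{n-j})^\flat$ equals $\nu\cdot1_{2t-j}$ plus an integer combination of characters $\nu_2\cdot1_{2t-b}$ with $b<j$. The map is therefore unitriangular with respect to the bases in Lemma~\ref{lem:level}~(2).
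\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:upper}]
The functional $\chi\mapsto\EE\chi$ is integer-valued on $X_t(G_n)$. By Lemma~\ref{lem:flat} and the orthonormality of irreducible characters, there is $\varphi\in X_t(G_{2t})$ such that
\[
\EE\chi=\frac{1}{\abs{G_{2t}}}\sum_{h\in G_{2t}}\overline{\varphi(h)}\,\chi^\flat(h)
\]
for all $\chi\in X_t(G_n)$, and hence for all class functions $\chi\in\Fc_t$. Let $F\in\Fc_t$ be integer-valued and write $F^x(g)=F(xgx^{-1})$. Taking $\chi$ to be the average of all $F^x$, we obtain
\[
\abs{G_{2t}}\,\EE F=\frac{1}{\abs{G}}\sum_{x\in G}S(x),\quad\text{where}\quad S(x)=\sum_{h\in G_{2t}}\overline{\varphi(h)}\,\frac{1}{\abs{U_h}}\sum_{u\in U_h}F^x(u).
\]
Conjugation by an element of $P$ maps $U_h$ to $U_{h'}$, where $h'$ is the conjugate of $h$ by the middle block. Hence $S$ is constant on the cosets $xP$, and
\begin{equation}
[G:P]\,\abs{G_{2t}}\,\EE F=\sum_{x\in G/P}S(x).   \label{eqn:recover}
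\end{equation}

The free entries of $U_h$ form a $(k+2t)\times(k'+2t)$ array with an empty $2t\times2t$ corner. After permuting rows, this identifies $U_h$ with a space $M$ as above, with $m=\lceil n/2\rceil+t$. Since $F^x\in\Fc_t$, we see from~\eqref{eqn:fourier} that the restriction of $F^x$ to $U_h$ satisfies the hypothesis of Corollary~\ref{cor:mean}. Thus $q^{tm+c'}S(x)$ is an algebraic integer for each $x$, and so the rational number~\eqref{eqn:recover} lies in $q^{-tm-c'}\ZZ$. The index $[G:P]$ is coprime to $p$ and the $p$-part of $\abs{G_{2t}}$ is $q^{t(2t-1)}$. Hence the $p$-part of $D$ is at most $q^{tm+c'+t(2t-1)}$.
\end{proof}

\section{Existence results}
\label{sec:existence}

It remains to show that divisibility by $D$ is also sufficient. We use the following result of Kuperberg, Lovett, and Peled.

\begin{theorem}[{\cite[Theorem~2.4]{KLP}}]
\label{thm:KLP}
There is an absolute constant $C_0$ with the following property. Let $X$ be a finite set and let $L$ be a $d$-dimensional subspace of $\QQ^X$ containing the constants. Suppose that the permutations of $X$ preserving $L$ act transitively on $X$. Let $c_2,c_3$ be positive integers such that $L$ is spanned by integer vectors of $\ell_\infty$-norm at most $c_2$ and $L^\perp$ is spanned by integer vectors of $\ell_1$-norm at most $c_3$. Let $c_1$ be the least positive integer such that $c_1$ times the mean, as a functional on $L$, is an integer combination of point evaluations. If $N$ is a multiple of $c_1$ and
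\[
\min(N,\abs{X}-N)\ge C_0\,c_2\,c_3^2\,d^6\log(2c_3d)^6,
\]
then $X$ has a subset of size $N$ on which every function in $L$ has the same mean as on~$X$.
\end{theorem}

The next lemma will show that, in our case, $c_3$ can be chosen independently of $n$. We regard $G_m$ as the subgroup of $G_n$ acting on the first $m$ coordinates.

\begin{lemma}
\label{lem:branching}
Let $n\ge2t+5$ and let $\chi\in\Irr(G_n)$ have level greater than $t$. Then the restriction of $\chi$ to $G_{n-1}$ has a constituent of level greater than $t$.
\end{lemma}

\begin{proof}
Let $j$ be the level of $\chi=\chi^{\ulambda}$. First suppose that $j\le t+2$. Then $\ulambda(1)_1=n-j>j\ge\ulambda(1)_2$. Removing the last cell of the first row of $\ulambda(1)$ gives a character $\chi'\in\Irr(G_{n-1})$ of level $j$. By Pieri's rule $\chi$ occurs in $\chi'\cdot1_1$, so by Frobenius reciprocity $\chi'$ occurs in the restriction of $\chi$.

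Now suppose that $j\ge t+3$. If the restriction had a constituent of level at most $t$, then it would share a constituent with the restriction of $\theta^t$. Hence $\chi$ would occur in $\theta^t\Ind_{G_{n-1}}^{G}1$. But $G_{n-1}$ is the stabiliser of an element of $V\times V^*$, and the permutation character on $V\times V^*$ is $\theta^2$. Thus $\chi$ would occur in $\theta^{t+2}$, contradicting Lemma~\ref{lem:level}~(1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:designs}]
The number $D$ has the stated form by Propositions~\ref{pro:lower} and~\ref{pro:upper}, and (1) follows from~\eqref{eqn:design}. For (2), we apply Theorem~\ref{thm:KLP} with $X=G$ and with $L$ the space of rational-valued functions in $\Fc_t$. Left translations preserve $L$, and we have $c_2=1$ and $d\le q^{2tn}$. The lattice spanned by the point evaluations is dual to the lattice of integer-valued functions in $L$, so $c_1=D$.

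In the group algebra $\CC G$, the complex span of $L^\perp$ is the annihilator of the permutation module $\CC[V^t]$. Put $m=2t+4$, suppose that $n\ge m$, and define
\[
\kappa=\sum_{g\in G_m}\bigg(\sum_\chi\chi(1)\chi(g^{-1})\bigg)g,
\]
where $\chi$ ranges over the irreducible characters of $G_m$ of level greater than $t$. These are the characters that do not occur in a certain permutation character, so their set is stable under Galois conjugation. The coefficients of $\kappa$ are therefore integers, and their absolute values are at most $\abs{G_m}$.

The element $\kappa$ annihilates a $G_m$-module if and only if all constituents of that module have level at most $t$. As a $G_m$-module, $\CC[V^t]$ is a direct sum of copies of $\CC[(\FF_q^m)^t]$, and so it is annihilated by $\kappa$. By repeated application of Lemma~\ref{lem:branching}, no irreducible $G$-module of level greater than $t$ is annihilated by $\kappa$. Since $\CC G$ is semisimple, $\kappa$ generates the annihilator of $\CC[V^t]$ as a two-sided ideal. Hence $L^\perp$ is spanned by the elements $g\kappa g'$ with $g,g'\in G$, and we can take $c_3=q^{2m^2}$.

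The threshold in Theorem~\ref{thm:KLP} is now at most
\[
C_0\,q^{4m^2+12tn}\log\big(2q^{2m^2+2tn}\big)^6.
\]
This is at most $q^{13tn}$ for all $q$, once $n$ is sufficiently large in terms of $t$. By~\eqref{eqn:design}, the resulting subsets of $G$ are $t$-designs.
\end{proof}

\end{document}
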